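# The consistency strength of a $P_{\kappa^{++}}$-point, and small ultrafilter numbers without supercompactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the existence of a $P_{\kappa^{++}}$-point ultrafilter on a regular uncountable cardinal $\kappa$ is equiconsistent with a $2$-strong cardinal. More generally, a $P_{\kappa^{+n}}$-point is equiconsistent with an $n$-strong cardinal for $2\le n<\omega$. We also obtain $\mathfrak u_\kappa=\kappa^+<2^\kappa$ at a measurable cardinal from less than a $3$-strong cardinal. Earlier constructions of such ultrafilters used supercompactness. These results answer two questions of Benhamou and Goldberg.

## 1. Introduction

Let $\kappa$ be regular and uncountable. Write $A\subseteq^*B$ if $A\setminus B$ is bounded in $\kappa$. A uniform ultrafilter $U$ on $\kappa$ is a *$P_\lambda$-point* if any fewer than $\lambda$ members of $U$ have a $\subseteq^*$-lower bound in $U$. For regular $\lambda$, it is a *simple $P_\lambda$-point* if it is generated, modulo bounded sets, by a $\subseteq^*$-decreasing sequence of length $\lambda$. The number $\mathfrak u_\kappa$ is the least size of a family generating a uniform ultrafilter on $\kappa$. As in [3], $\kappa$ is *$n$-strong* if it is the critical point of some $j:V\to M$ with ${}^\kappa M\subseteq M$ and $V_{\kappa+n}\subseteq M$.

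### Previous results

In unpublished work, Carlson and Woodin obtained simple $P_\lambda$-points on a measurable cardinal by iterating Mathias forcing at a supercompact cardinal. This gives models with $P_{\kappa^{++}}$-points and models of $\mathfrak u_\kappa<2^\kappa$. See Brooke-Taylor, Fischer, Friedman and Montoya [6] for a published version, and [2] for a non-linear version. No construction from hypotheses at the level of strong cardinals was known.

Benhamou [1] showed that a $P_{\kappa^{++}}$-point is equiconsistent with a positive answer to a question of Kanamori [8]: can a measurable $\kappa$ carry a $\kappa$-complete ultrafilter $U$ such that among any $\kappa^+$ members of $U$ there are $\kappa^+$ whose intersection is in $U$? He conjectured that the consistency strength is very high. Gitik showed that $o(\kappa)=\kappa^{++}$ does not suffice (see [1]). Benhamou and Goldberg [3, Theorem 3.2] raised the lower bound to a $2$-strong cardinal.

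Weaker conclusions were known from hypotheses below a strong cardinal. Ben-Neria and Gitik [5] obtained a large splitting number, Ben-Neria and Garti [4] a small reaping number, and Benhamou and Goldberg [3] a measure with a small $\pi$-base. Those arguments do not place the diagonalizing sets in the measure.

Benhamou and Goldberg ask for the exact consistency strength of a $P_{\kappa^{++}}$-point [3, Question 4.2]. They also ask whether $\mathfrak u_\kappa=\kappa^+<2^\kappa$ at an inaccessible can be obtained from much less than a supercompact cardinal [3, §2.2]. Versions of the second problem appear in [1, 2, 4].

### New results

**Theorem A.** For each $2\le n<\omega$, the following are equiconsistent over ZFC.

1. There is an $n$-strong cardinal.
2. Some regular uncountable $\kappa$ carries a $P_{\kappa^{+n}}$-point.
3. Some $\kappa$ with $2^\kappa=\kappa^{+n}$ carries a normal measure that is a simple $P_{\kappa^{+n}}$-point.

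By [1], a positive answer to Kanamori's question is therefore equiconsistent with a $2$-strong cardinal.

**Theorem B.** Assume GCH and let $\kappa$ be $3$-strong. In a forcing extension, $2^\kappa=\kappa^{++}$ and $\kappa$ carries a normal measure generated by $\kappa^+$ sets. Moreover, the consistency strength of this conclusion is strictly below that of a $3$-strong cardinal.

Both upper bounds come from one forcing theorem, with the following hypothesis.

> **(H)** GCH holds, and $j:V\to M$ is the ultrapower by a short extender $E_0$ with critical point $\kappa$, where ${}^\kappa M\subseteq M$. The cardinal $\theta\ge\kappa^{++}$ is regular, and $\gamma^\kappa<\theta$ for all $\gamma<\theta$. Also $H(\theta)\subseteq M$, and $\theta=j(h)(\kappa)$ for some $h:\kappa\to\kappa$.

Under GCH, an $n$-strong cardinal with $n\geq 2$ satisfies (H) with $\theta=\kappa^{+n}$ and $h(\alpha)=\alpha^{+n}$.

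**Theorem C.** Assume (H). Suppose that either

- (a) $\lambda=\chi=\theta$, or
- (b) $\theta=\chi^+$ and $\lambda$ is regular with $\kappa<\lambda\le\chi$.

Then there is a forcing extension, preserving all cofinalities $\ge\kappa$, in which $2^\kappa=\chi$ and $\kappa$ carries a normal measure that is a simple $P_\lambda$-point.

By [3, Theorem 1.1], these models satisfy $\mathfrak b_\kappa=\mathfrak d_\kappa=\mathfrak s_\kappa=\mathfrak r_\kappa=\mathfrak u_\kappa=\lambda$.

The new part of Theorem A is the upper bound. The lower bound is proved in [3] for $n=2$, and a general form is stated there. Section 6 gives a short proof for all $n$. We do not determine the exact strength of $\mathfrak u_\kappa<2^\kappa$ at a measurable cardinal. It now lies between $o(\kappa)=\kappa^{++}$ and a $3$-strong cardinal.

### The method

Our forcing is a variant of Merimovich's extender-based Magidor–Radin forcing [9]. There, each point of the generic club behaves like a typical point for some extender in a sequence, and a further extender $E$ induces a measure in the extension.

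Given a small fragment $x$ of $E$, we would like to collect the points whose extender agrees with $E$ on $x$. This set should belong to the measure and diagonalize the part of the measure that comes from $x$. The obstacle is that an extender does not belong to its own ultrapower, so a point cannot tell which extender it is typical for.

We supply this information as one extra bit for each $x$. The whole assignment of bits need not belong to the ultrapower. However, any $\kappa$ of the bits do, and a condition mentions only $\kappa$ coordinates.

These bits, and the sequence built from them in Section 2, are the new ingredients. Sections 3 and 4 adapt arguments of Radin [12], Mitchell [11] and Merimovich [9]; see also [7]. The preservation of measurability adapts Mitchell's repeat point argument. We prove all the properties of the forcing that we use. Stronger conditions are smaller.

## 2. Marked extenders

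Assume (H), and fix $\lambda,\chi$ as in Theorem C.

Let $I$ be the set of inaccessible $\alpha<\kappa$ such that $h[\alpha]\subseteq\alpha$, $h(\alpha)\ge\alpha^{++}$ is regular, and $\gamma^\alpha<h(\alpha)$ for all $\gamma<h(\alpha)$. Then $\kappa\in j(I)$. For $\alpha\in I$, put $D_\alpha=H(h(\alpha))$ and fix a bijection $w_\alpha:h(\alpha)\to D_\alpha$. Write $\vec D$ and $\vec w$ for these sequences. If $\beta<\alpha$ are in $I\cup\{\kappa\}$, then $D_\beta\in V_\alpha$.

### Objects and marks

Let $\alpha\in I\cup\{\kappa\}$, and let $d$ be any set of size at most $\alpha$. A *$d$-object* is a triple $\nu=(\kappa_\nu,\pi_\nu,t_\nu)$ such that:

- $\kappa_\nu\in I\cap\alpha$; this is the *height* of $\nu$;
- $\pi_\nu$ is an injection from a set $\operatorname{dom}\nu\subseteq d$ of size at most $\kappa_\nu$ into $D_{\kappa_\nu}$;
- $t_\nu:\operatorname{dom}\nu\to2$.

The set $\mathrm{Ob}_\alpha(d)$ of $d$-objects has size at most $\alpha$. The restriction $\nu\restriction d'$ is obtained by restricting $\pi_\nu$ and $t_\nu$ to $d'$.

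An *extender at $\alpha$* is a short extender $e$ with critical point $\alpha$ whose ultrapower $j_e:V\to M_e$ is well-founded and satisfies ${}^\alpha M_e\subseteq M_e$ and $\alpha\in j_e(I\cap\alpha)$. Put
$$D^e=j_e(\vec D\restriction\alpha)_\alpha .$$
This set is transitive and closed under $\alpha$-sequences.

**Definition 2.1.** Let $e$ be an extender at $\alpha$. We simultaneously define *marks* $t_e:D^e\to2$, *seeds* $s_e(d)$, and ultrafilters $e(d)$, for $|d|\le\alpha$.

The seed $s_e(d)$ is the triple $(\alpha,\pi,t)$ with domain $j_e[d\cap D^e]$ given by
$$\pi(j_e(x))=x,\qquad t(j_e(x))=t_e(x).$$
Let
$$e(d)=\{X\subseteq \mathrm{Ob}_\alpha(d):s_e(d)\in j_e(X)\},\qquad \mathrm{Th}(e)=\{(d,X):|d|\le\alpha,\ X\in e(d)\}.$$
Finally, for $x\in D^e$,
$$t_e(x)=1\iff x\subseteq\mathrm{Th}(e).\tag{1}$$

This is a recursion on the rank of $x$. Indeed, if $(d,X)\in x$, then $s_e(d)$ involves only marks of sets of rank less than that of $x$. By the closure of $M_e$, we have $s_e(d)\in j_e(\mathrm{Ob}_\alpha(d))$. Thus $e(d)$ is an $\alpha$-complete ultrafilter.

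**Absoluteness.** Suppose $M'$ is an inner model of ZFC closed under $\alpha$-sequences, and $e\in M'$. Then $M'$ contains $V_{\alpha+1}$ and every function from $[\alpha]^{<\omega}$ into $M'$. So the ultrapowers of $M'$ and $V$ by $e$ have the same ordinals and the same $\alpha$-sequences of ordinals. Hence $e$ is an extender at $\alpha$ in $M'$ if and only if it is one in $V$. In that case $j_e^{M'}=j_e\restriction M'$, and $M'$ correctly computes $D^e$, $t_e$, and $e(d)$ for $d\in M'$.

### A coherent sequence

By recursion on $\alpha\in I$ we define $u_\alpha=\langle e^\alpha_\xi:\xi<o(\alpha)\rangle$, with $o(\alpha)\le h(\alpha)$. Write $\vec u=\langle u_\alpha:\alpha\in I\rangle$. From now on, $o(\alpha)$ denotes the length of $u_\alpha$.

At stage $\xi<h(\alpha)$, a *candidate* is an extender $e\in D_\alpha$ at $\alpha$ such that
$$D^e\subseteq D_\alpha\quad\text{and}\quad j_e(\vec u\restriction\alpha)_\alpha=u_\alpha\restriction\xi.\tag{2}$$
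Let $z_\xi$ be the $w_\alpha$-least element of $D_\alpha$ that belongs to $\mathrm{Th}(e)$ for some candidate $e$, but to no $\mathrm{Th}(e^\alpha_\eta)$ with $\eta<\xi$. Let $e^\alpha_\xi$ be the $w_\alpha$-least candidate $e$ with $z_\xi\in\mathrm{Th}(e)$. Stop if $z_\xi$ does not exist, or on reaching $h(\alpha)$. The $z_\xi$ are pairwise distinct.

Given an extender $E$ at $\kappa$, we extend this system to $\kappa$ by putting
$$D_\kappa=D^E,\qquad u_\kappa=\langle e^\kappa_\xi:\xi<o(\kappa)\rangle=j_E(\vec u)_\kappa .$$
By elementarity and absoluteness, (2) holds for $e=e^\alpha_\xi$ also when $\alpha=\kappa$. Applying the first clause of (2) inside the ultrapower by $e^\alpha_\xi$ gives
$$D^{e^\alpha_\eta}\subseteq D^{e^\alpha_\xi}\subseteq D_\alpha\qquad(\eta<\xi<o(\alpha)).\tag{3}$$

**Proposition 2.2.** There is an extender $E$ at $\kappa$ with $|D^E|=\chi$ such that $T=\mathrm{Th}(E)\cap D^E$ has the following properties.

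- **(R)** Every element of $T$ belongs to $\mathrm{Th}(e)$ for some $e$ on the sequence $j_E(\vec u)_\kappa$.
- **(C)** $T$ is the union of a $\subseteq$-increasing sequence $\langle x_i:i<\lambda\rangle$ of elements of $D^E$.

*Proof.* Put $u=j(\vec u)_\kappa$, $w=j(\vec w)_\kappa$ and $T_0=\mathrm{Th}(E_0)\cap H(\theta)$. Note that $D^{E_0}=H(\theta)$.

Fix a large regular $\Omega$. Call $N\prec H(\Omega)$ *suitable* if $|N|<\theta$, $N\cap\theta\in\theta$, ${}^\kappa N\subseteq N$, and $N$ contains $\kappa,\theta,u,w,T_0$ and $j\restriction V_{\kappa+1}$. By the assumptions on $\theta$, every element of $H(\Omega)$ belongs to a suitable model.

For suitable $N$, let $\delta=N\cap\theta$, and let $e=e^N$ be the $(\kappa,\delta)$-extender derived from $j$. Then $e\in H(\theta)$. We claim that $e$ is an extender at $\kappa$ and that
$$D^e=N\cap H(\theta),\qquad j_e(\vec u)_\kappa=u\restriction\delta,\qquad \mathrm{Th}(e)\cap D^e=T_0\cap N.\tag{4}$$

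Let $k:M_e\to M$ be the factor map. An ordinal below $\theta$ in its range has the form $j(g)(a)$, with $a\in[\delta]^{<\omega}$ and $g:[\kappa]^{|a|}\to\kappa$. Since $2^\kappa<\theta$, we have $g\in N$, so this ordinal is in $N$. Thus $\operatorname{ran}(k)\cap\theta=\delta$. Since $w\in\operatorname{ran}(k)\cap N$,
$$\operatorname{ran}(k)\cap H(\theta)=w[\delta]=N\cap H(\theta).$$
This set is transitive, so $k$ fixes it pointwise. As $u\subseteq H(\theta)$, the first two equations in (4) follow.

To check closure, let $y_i=j(g_i)(a_i)$ for $i<\kappa$, where $a_i\in[\delta]^{<\omega}$. The sequence $\langle a_i:i<\kappa\rangle$ lies in $N\cap H(\theta)$, and so in $\operatorname{ran}(k)$. The sequence $\langle j(g_i):i<\kappa\rangle=j(\vec g)\restriction\kappa$ also lies in $\operatorname{ran}(k)$. Hence $\langle y_i:i<\kappa\rangle\in\operatorname{ran}(k)$. Since $k$ fixes all ordinals $\le\kappa$, we get ${}^\kappa M_e\subseteq M_e$ and $\kappa\in j_e(I)$.

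The map $k$ acts pointwise on sets of size at most $\kappa$. So if $d\subseteq D^e$ and the marks $t_e,t_{E_0}$ agree on $d$, then $k(s_e(d))=s_{E_0}(d)$, and hence $e(d)=E_0(d)$. By induction on rank, $t_e=t_{E_0}\restriction D^e$. This proves the third equation in (4).

Next we show that $E_0$ satisfies (R). Suppose that $z\in T_0$ belongs to no $\mathrm{Th}(u(\xi))$. In $M$, the sequence $u$ is produced by the recursion above. If $N$ is suitable and $z\in N$, then (4) and absoluteness show that $e^N$ is a candidate in $M$ at stage $\min(N\cap\theta,\operatorname{lh}u)$, and that $z\in\mathrm{Th}(e^N)$.

If $\operatorname{lh}u<\theta$, then $\operatorname{lh}u\in N$, so the recursion could not have stopped at $\operatorname{lh}u$. If $\operatorname{lh}u=\theta$, then $z_\delta$ precedes $z$ in the enumeration $w$ for unboundedly many $\delta<\theta$. This is impossible, since the $z_\delta$ are distinct and $\theta$ is regular.

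In case (a), take $E=E_0$ and $x_i=T_0\cap w[i]$.

In case (b), choose suitable models $N_i$ for $i<\lambda$, with $N_i\in N_{i'}$ whenever $i<i'$. Arrange that $N_0$ contains a function assigning to each $z\in T_0$ some $\xi$ with $z\in\mathrm{Th}(u(\xi))$. The models increase under inclusion. Their union $N$ is suitable because $\lambda$ is regular and $\kappa<\lambda<\theta$. Take $E=e^N$ and $x_i=T_0\cap N_i\in N\cap H(\theta)$. Then $|D^E|=\chi$, and (4) gives (R) and (C). ∎

Fix such an $E$, together with $D_\kappa$, $u_\kappa$ and $T$. By the closure of $D_\kappa$,
$$T=\{(d,X):d\in[D_\kappa]^{\le\kappa},\ X\in E(d)\}.$$
We abbreviate $e^\kappa_\xi$ to $e_\xi$. By (R), $o(\kappa)>0$. The embedding $j$ is not used again in the construction.

## 3. The forcing

### Blocks

Let $\alpha\in I\cup\{\kappa\}$ and $d\in[D_\alpha]^{\le\alpha}$. A set $A\subseteq\mathrm{Ob}_\alpha(d)$ is:

- *$\xi$-large* if $A\in e^\alpha_\eta(d)$ for all $\eta<\xi$;
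- *large* if it is $o(\alpha)$-large;
- *thin* if it has fewer than $\alpha$ members of each height.

When $o(\alpha)=0$, every set is large. When $\alpha=\kappa$, every large set belongs to $E(d)$, since otherwise (R) would apply to its complement.

A *block* of height $\alpha$ and domain $d$ is a triple $b=(\alpha,f,A)$, where $f:d\to V_\alpha$ and $A\subseteq\mathrm{Ob}_\alpha(d)$ is large. A block $(\alpha,g,B)$ is a *direct extension* of $b$, written $(\alpha,g,B)\le^*b$, if $g\supseteq f$ and $\nu\restriction d\in A$ for all $\nu\in B$.

For $d$-objects, write $\mu\prec\nu$ if $\kappa_\mu<\kappa_\nu$ and $\operatorname{dom}\mu\subseteq\operatorname{dom}\nu$. In this case put
$$\mu^\nu=(\kappa_\mu,\ \pi_\mu\circ\pi_\nu^{-1},\ t_\mu\circ\pi_\nu^{-1})\in\mathrm{Ob}_{\kappa_\nu}(\operatorname{ran}\pi_\nu).$$
The map $\mu\mapsto\mu^\nu$ is injective. Put
$$f^\nu=f\circ\pi_\nu^{-1},\qquad A^\nu=\{\mu^\nu:\mu\in A,\ \mu\prec\nu\}.$$
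Let $f\oplus\nu$ be obtained from $f$ by changing its value at each $x\in\operatorname{dom}\nu$ to the triple $(\kappa_\nu,\pi_\nu(x),t_\nu(x))$. For $b=(\alpha,f,A)$, whether or not $A$ is large, define
$$b{\downarrow}\nu=(\kappa_\nu,f^\nu,A^\nu),\qquad b{\uparrow}\nu=(\alpha,\ f\oplus\nu,\ \{\mu\in A:\kappa_\mu>\kappa_\nu\}).$$
Directly from the definitions, $\mu\prec\nu$ implies
$$(b{\downarrow}\nu){\downarrow}\mu^\nu=b{\downarrow}\mu,\qquad (b{\downarrow}\nu){\uparrow}\mu^\nu=(b{\uparrow}\mu){\downarrow}\nu,\qquad (b{\uparrow}\mu){\uparrow}\nu=b{\uparrow}\nu.\tag{5}$$

**Lemma 3.1.** Let $e$ be an extender at $\alpha$, and let $s=s_e(d)$.

1. If $d\subseteq d'$, restriction projects $e(d')$ to $e(d)$. If $D^e\subseteq D'$, then $X\in e(d)$ if and only if $X\cap\mathrm{Ob}_\alpha(d\cap D')\in e(d\cap D')$.
2. There is a thin set, independent of $e$, that belongs to $e(d)$.
3. Suppose each element of a set $Q$ is assigned a height below $\alpha$, with fewer than $\alpha$ elements of each height. If $B_q\in e(d)$ for all $q\in Q$, then $e(d)$ contains the *diagonal intersection*
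$$\{\nu:\nu\in B_q\text{ for all }q\text{ of height}<\kappa_\nu\}.$$
4. If $f:d\to V_\alpha$, then $j_e(f)^s=f\restriction D^e$. For a $d$-object $\mu$, we have $j_e(\mu)\prec s$ exactly when $\operatorname{dom}\mu\subseteq D^e$, and then $j_e(\mu)^s=\mu$. If $A$ is thin, then $j_e(A)^s=A\cap\mathrm{Ob}_\alpha(d\cap D^e)$.
5. If $e=e^\alpha_\xi$, the blocks of height $\alpha$ in the sense of $M_e$ are the triples $(\alpha,g,B)$ where $\operatorname{dom}g\in[D^e]^{\le\alpha}$, $\operatorname{ran}g\subseteq V_\alpha$, and $B\subseteq\mathrm{Ob}_\alpha(\operatorname{dom}g)$ is $\xi$-large. The blocks of height $\kappa$ in the sense of $M_E$ are exactly the blocks of height $\kappa$.

*Proof.* Item 1 follows from the definition of the seeds.

For item 2, enumerate $d$ as $\{y_i:i<|d|\}$, and take the objects $\nu$ with $\operatorname{dom}\nu\subseteq\{y_i:i<\kappa_\nu\}$.

For item 3, the elements of $j_e(Q)$ of height below $\alpha$ are exactly the $j_e(q)$ for $q\in Q$.

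The same observation applies to a thin set $A$. Item 4 then follows because $j_e$ fixes $V_\alpha$ pointwise and acts pointwise on sets of size less than $\alpha$.

Item 5 follows from (2), the definitions of $D_\kappa$ and $u_\kappa$, closure, and absoluteness. ∎

Call $A$ *tidy for $f$* if $A$ is thin and $(\kappa_\nu,f^\nu,A^\nu)$ is a block for every $\nu\in A$. A block is *tidy* if its set is tidy for its function.

**Lemma 3.2.** Let $f:d\to V_\alpha$ and $\xi\le o(\alpha)$. Every $\xi$-large set has a $\xi$-large subset that is tidy for $f$.

*Proof.* Start with a thin $\xi$-large subset $B_0$, and put
$$B_{m+1}=\{\nu\in B_m:(\kappa_\nu,f^\nu,B_m^\nu)\text{ is a block}\}.$$
Suppose $B_m$ is $\xi$-large. Let $\eta<\xi$ and $e=e^\alpha_\eta$. At the seed $s_e(d)$, the displayed triple becomes
$$(\alpha,\ f\restriction D^e,\ B_m\cap\mathrm{Ob}_\alpha(d\cap D^e)).$$
Its set is $\eta$-large by (3) and Lemma 3.1(1), so it is a block in $M_e$. Thus $B_{m+1}$ is $\xi$-large.

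The set $B=\bigcap_mB_m$ is $\xi$-large. For $\nu\in B$, the set $B^\nu=\bigcap_mB_m^\nu$ is large. ∎

### Conditions

A condition in $\mathbb P_\alpha$ is a finite sequence of blocks of increasing heights, ending at height $\alpha$. We require that every object in the set of a block have height greater than that of the preceding block. Put $\mathbb P=\mathbb P_\kappa$. We write its conditions as $r^\frown b$, where $b$ is the *top block* and $r\in V_\kappa$ is the possibly empty *stem*.

An object $\nu$ is *addable* to a block $b=(\alpha,f,A)$ if $\nu\in A$ and $b{\downarrow}\nu$ is a block. In this case we may *split* $b$ into
$$b+\nu=\langle b{\downarrow}\nu,\ b{\uparrow}\nu\rangle .$$
Define $q\le p$ if $q$ is obtained from $p$ by finitely many splittings and direct extensions of blocks. Write $q\le^*p$ if no splitting is used.

For a finite sequence $\vec\nu$ of objects of increasing heights, $b+\vec\nu$ is the result of successively splitting the last block by the members of $\vec\nu$. Its last block is denoted $b{\uparrow}\vec\nu$, and the function of that block is denoted $f\oplus\vec\nu$.

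By Lemma 3.2, the objects addable to $b$ form a large set. If $\mu,\nu$ are addable to $b$ and $\kappa_\mu<\kappa_\nu$, then $\nu$ is addable to $b{\uparrow}\mu$. This is because the new values of the function lie in $V_{\kappa_\nu}$, and removing objects of bounded height preserves largeness. So $b+\vec\nu$ is defined for every increasing sequence of objects addable to $b$.

**Lemma 3.3.** Let $b=(\alpha,f,A)$ be a block with domain $d$.

1. If $b'\le^*b$ and $\nu$ is addable to $b'$, then $\nu\restriction d$ is addable to $b$, and $b'+\nu\le^*b+(\nu\restriction d)$.
2. Suppose $b+\langle\nu_1,\dots,\nu_m\rangle$ is defined, $\nu=\nu_k$ is addable to $b$, and $\nu_i\prec\nu$ for all $i<k$. Then this condition equals
$$\big((b{\downarrow}\nu)+\langle\nu_1^\nu,\dots,\nu_{k-1}^\nu\rangle\big)^\frown\big((b{\uparrow}\nu)+\langle\nu_{k+1},\dots,\nu_m\rangle\big).$$
In particular, it extends $b+\nu$.
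3. If $q\le b$, there is a unique $\vec\nu$ with $q\le^*b+\vec\nu$. Extending $q$ only inserts further objects into $\vec\nu$.

*Proof.* If $\mu\prec\nu$, then $\mu\restriction d\prec\nu\restriction d$ and
$$\mu^\nu\restriction\pi_\nu[d]=(\mu\restriction d)^{\nu\restriction d}.$$
Together with Lemma 3.1(1), this gives item 1. Item 2 follows by repeated use of (5).

For existence in item 3, induct on the number of steps leading from $b$ to $q$. Direct extensions do not change $\vec\nu$. By item 1, splitting a block of $q$ gives a direct extension of a splitting of the corresponding block of $b+\vec\nu$. If that block is the last one, the splitting appends an object to $\vec\nu$. If it has height $\kappa_{\nu_k}$, it is split by some $\mu^{\nu_k}$. By (5), the result is then $b+\vec\nu'$, where $\vec\nu'$ is obtained by inserting $\mu$ just before $\nu_k$.

For uniqueness, note first that $q$ determines the heights of the $\nu_k$. Fix $x\in d$, and let $k_1<\dots<k_l$ be the indices $k$ with $x\in\operatorname{dom}\nu_k$. Put $v_0=f(x)$ and
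$$v_i=(\kappa_{\nu_{k_i}},\ \pi_{\nu_{k_i}}(x),\ t_{\nu_{k_i}}(x))\qquad(1\le i\le l).$$
The last function of $q$ has value $v_l$ at $x$. If $i\ge1$ and $v_i=(\beta,y,\epsilon)$, then the function of $q$ at height $\beta$ has value $v_{i-1}$ at $y$. Also $v_i\ne v_0$ for $i\ge1$, because addability gives $v_0\in V_{\kappa_{\nu_{k_1}}}$.

So we can read off $v_l,v_{l-1},\dots$ from $q$, stopping when we reach $f(x)$. Doing this for all $x$ recovers $\vec\nu$. ∎

## 4. Fusion

**Lemma 4.1.** Let $b=(\kappa,f,A)$ be a block with domain $d$, and let $\xi<o(\kappa)$. Suppose $X\in e_\xi(d)$ consists of objects addable to $b$, and $c_\nu\le^*b{\downarrow}\nu$ for each $\nu\in X$. Then there is $b'\le^*b$ below which
$$\{\langle c_\nu,\ b{\uparrow}\nu\rangle:\nu\in X\}$$
is predense.

*Proof.* Put $e=e_\xi$ and
$$(\kappa,g,B)=j_e(\nu\mapsto c_\nu)(s_e(d)).$$
By Lemma 3.1, $\operatorname{dom}g\subseteq D^e$, $g\supseteq f\restriction D^e$, and $B$ is $\xi$-large. So $f'=f\cup g$ is a function, and its domain $d'$ satisfies $d'\cap D^e=\operatorname{dom}g$. By (3), $B$ is also $\xi$-large as a subset of $\mathrm{Ob}_\kappa(d')$.

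Choose a tidy block $(\kappa,f',A_0)\le^*b$. Choose a $\xi$-large set $B_0\subseteq A_0\cap B$ that is tidy for $f'$. Let $Y$ consist of the $\nu\in A_0$ such that:

- $\nu\restriction d\in X$;
- $c'_\nu=(\kappa_\nu,(f')^\nu,B_0^\nu)$ is a block, and $c'_\nu\le^*c_{\nu\restriction d}$;
- every $\mu\in B_0$ of height below $\kappa_\nu$ satisfies $\mu\prec\nu$.

At the seed $s_e(d')$, the triple $c'_\nu$ becomes $(\kappa,g,B_0)$. All members of the thin set $B_0$ have domain contained in $D^e$. Hence $Y\in e_\xi(d')$.

Let $Z$ consist of the $\nu\in A_0$ such that $Y^\nu\in e^{\kappa_\nu}_\eta(\operatorname{ran}\pi_\nu)$ for some $\eta<o(\kappa_\nu)$. Suppose $\xi<\zeta<o(\kappa)$. At the seed of $e_\zeta$, the set $Y^\nu$ becomes $Y\cap\mathrm{Ob}_\kappa(d'\cap D^{e_\zeta})$. By (3), this belongs to $e_\xi(d'\cap D^{e_\zeta})$. By (2), it follows that $Z\in e_\zeta(d')$.

Thus $b'=(\kappa,f',B_0\cup Y\cup Z)$ is a block, and $b'\le^*b$.

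Let $q\le^*b'+\langle\nu_1,\dots,\nu_m\rangle$. We first extend $q$ so that, for some $k$,
$$\nu_1,\dots,\nu_{k-1}\in B_0\quad\text{and}\quad\nu_k\in Y.$$
If all the $\nu_i$ lie in $B_0$, split the last block of $q$ by an object whose restriction to $d'$ is in $Y$. Otherwise, let $k$ be least with $\nu_k\notin B_0$. If $\nu_k\in Y$, there is nothing to do. If not, then $\nu_k\in Z$. So some object addable to the $k$th block of $q$ restricts to a member of $Y^{\nu_k}$. Splitting by it inserts a member of $Y$ just before $\nu_k$, as required.

Now write $\nu=\nu_k\in Y$. This object is addable to $b'$, since $c'_\nu$ is a block, so Lemma 3.3(2) applies. The blocks of $q$ above height $\kappa_\nu$ extend $b'{\uparrow}\nu$, and hence extend $b{\uparrow}(\nu\restriction d)$. The first $k$ blocks of $q$ directly extend
$$(b'{\downarrow}\nu)+\langle\nu_1^\nu,\dots,\nu_{k-1}^\nu\rangle .$$

Since $B_0$ is tidy, (5) shows that each $\nu_i^\nu$ with $i<k$ is addable to $c'_\nu$. The condition $c'_\nu+\langle\nu_1^\nu,\dots,\nu_{k-1}^\nu\rangle$ has the same heights and functions as the displayed one. So, by shrinking the large sets in the first $k$ blocks of $q$, we can make them extend $c'_\nu$. The resulting condition extends both $q$ and $\langle c_{\nu\restriction d},\ b{\uparrow}(\nu\restriction d)\rangle$. ∎

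Call a dense open set $O\subseteq\mathbb P$ *inductive* if it has the following property. Whenever $r^\frown b$ is a condition, $X$ and $\langle c_\nu:\nu\in X\rangle$ are as in Lemma 4.1, and $r^\frown\langle c_\nu,b{\uparrow}\nu\rangle\in O$ for all $\nu\in X$, there is $b'\le^*b$ with $r^\frown b'\in O$.

Lemma 4.1 gives two kinds of inductive sets.

- **(I1)** The conditions deciding a given name for an ordinal below a fixed $\gamma<\kappa$. Here we first use $\kappa$-completeness to shrink $X$ so that the decided value is constant.
- **(I2)** The conditions forcing a given name for an ordinal into some ground model set of size at most $\kappa$. Here we use $|X|\le\kappa$.

**Lemma 4.2.** Let $O_i$ be inductive for $i<\kappa$, and let $b$ be a block of height $\kappa$. There is a tidy $b^*=(\kappa,f^*,A^*)\le^*b$ with the following property. Suppose $\vec\mu$ is a nonempty increasing sequence from $A^*$ with last height $\beta$, and let $i\le\beta$ and $r\in\mathbb P_\beta$. Then there is $r'\le r$ such that
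$$r'^\frown(b^*{\uparrow}\vec\mu)\in O_i .$$

*Proof.* Call $(i,r,g)$ *good* if $r^\frown(\kappa,g,B)\in O_i$ for some $B$. Goodness is preserved when $g$ is extended to the function of another block.

*Step 1: choosing the function.* We find $f^*$, extending the function of $b$, such that:

> $(*)$ If $g$ is obtained by changing fewer than $\kappa$ values of $f^*$, and $(i,r,g')$ is good for some $g'\supseteq g$, then $(i,r,g)$ is good.

Build an increasing chain of functions in $\kappa$ rounds, taking unions at limits. At the start of a round, list all triples $(i,r,a)$, where $i<\kappa$, $r$ is a stem, and $a$ is a partial function of size less than $\kappa$ from the current domain to $V_\kappa$. There are $\kappa$ such triples.

Treat them in turn. Let $f'$ be the current function, and let $f'[a]$ be $f'$ overwritten by $a$. If $(i,r,g')$ is good for some $g'\supseteq f'[a]$, choose such a $g'$ and extend $f'$ by $g'\restriction(\operatorname{dom}g'\setminus\operatorname{dom}f')$.

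The union $f^*$ has size at most $\kappa$. By regularity of $\kappa$, every relevant triple is treated in some round. This gives $(*)$.

*Step 2: good positions.* Choose a tidy $(\kappa,f^*,A_0)\le^*b$. A *position of height $\beta$* is a triple $P=(i,r,\vec\mu)$, where $\vec\mu$ is a nonempty increasing sequence from $A_0$ with last height $\beta$, $i\le\beta$, and $r\in\mathbb P_\beta$. There are fewer than $\kappa$ positions of each height. Call $P$ *good* if $(i,r,f^*\oplus\vec\mu)$ is good, and *bad* otherwise.

For each good position, choose a witnessing large set. Let $A_1\subseteq A_0$ be a large tidy subset of their diagonal intersection, and put $b_1=(\kappa,f^*,A_1)$. From now on, consider only positions whose objects lie in $A_1$. Every good position then satisfies
$$r^\frown(b_1{\uparrow}\vec\mu)\in O_i.\tag{6}$$

*Step 3: bad positions.* Let $P=(i,r,\vec\mu)$ be bad, of height $\beta$. Let $X_P$ be the set of $\nu\in A_1$ of height above $\beta$ for which there is $c_\nu\le^*(b_1{\uparrow}\vec\mu){\downarrow}\nu$ making $(i,r^\frown c_\nu,\vec\mu^\frown\nu)$ good.

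If $X_P$ belonged to some $e_\xi(\operatorname{dom}f^*)$, then (6), inductivity and $(*)$ would make $P$ good. So the complement of $X_P$ is large. Let $A^*\subseteq A_1$ be a large tidy subset of the diagonal intersection of these complements.

*Step 4: verification.* Given $i,r,\vec\mu$ as in the statement, extend $r^\frown(b^*{\uparrow}\vec\mu)$ to a member of $O_i$. By Lemma 3.3, this member has the form $r'^\frown\langle c_1,\dots,c_m,c\rangle$, where $r'\le r$ and
$$\langle c_1,\dots,c_m,c\rangle\le^*(b^*{\uparrow}\vec\mu)+\langle\nu_1,\dots,\nu_m\rangle .$$
For $k\le m$, put
$$P_k=\big(i,\ r'^\frown\langle c_1,\dots,c_k\rangle,\ \vec\mu^\frown\langle\nu_1,\dots,\nu_k\rangle\big).$$
By $(*)$, $P_m$ is good. If $P_k$ were good and $P_{k-1}$ bad, then $\nu_k\in X_{P_{k-1}}$, contrary to $\nu_k\in A^*$. Hence $P_0$ is good, and (6) completes the proof. ∎

**Corollary 4.3.** The forcing $\mathbb P$ preserves the regularity of all regular cardinals above $\kappa$, and forces $2^\kappa\le\chi$.

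*Proof.* There are $\kappa$ stems. Conditions with the same stem and compatible top functions are compatible. So GCH and the $\Delta$-system lemma give the $\kappa^{++}$-chain condition.

We claim that the range of every function $g:\kappa\to\mathrm{Ord}$ in the extension is covered by a ground model set of size at most $\kappa$. Given a name $\dot g$ and a condition $r_0^\frown b$, apply Lemma 4.2 to $b$ and the sets $O_i$ of type (I2) for $\dot g(i)$. There are at most $\kappa$ triples $(i,r',\vec\mu)$ with $r'^\frown(b^*{\uparrow}\vec\mu)\in O_i$. Choose a witnessing set for each, and let $W$ be their union.

Fix $i<\kappa$. Any extension of $r_0^\frown b^*$ has a further extension $r^\frown c$, where $c\le^*b^*{\uparrow}\vec\mu$ and $\vec\mu$ has last height at least $i$. For $r'\le r$ as in Lemma 4.2, the condition $r'^\frown c$ forces $\dot g(i)\in W$. Thus $r_0^\frown b^*$ forces $\operatorname{ran}\dot g\subseteq W$. This proves the claim, and so $\kappa^+$ is preserved.

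Finally, let $G$ be generic and $X=\dot X^G\subseteq\kappa$. For each $i\in X$, choose a condition in $G$ forcing $i\in\dot X$. By the claim, these conditions are covered by some $W\in[\mathbb P]^{\le\kappa}\cap V$. Then $X$ is the value of the name
$$\{(\check i,q):i<\kappa,\ q\in W,\ q\Vdash i\in\dot X\}.$$
This name has size at most $\kappa$. Since $|\mathbb P|\le\chi=\chi^\kappa$, there are at most $\chi$ such names. ∎

## 5. The measure

Let $G\subseteq\mathbb P$ be generic. Let $C$ be the set of heights below $\kappa$ of blocks occurring in members of $G$.

Suppose $p=r^\frown b\in G$, and write $d^p$ for the domain of $b$. For $\beta\in C$ above the heights in $r$, choose $q\le p$ in $G$ with a block of height $\beta$. The part of $q$ above $r$ directly extends $b+\vec\nu$ for a unique $\vec\nu$. Let $\nu^p_\beta$ be the member of $\vec\nu$ of height $\beta$.

By Lemma 3.3, this does not depend on $q$. The same lemma shows that if $p'\le p$ is in $G$ and $\beta$ lies above the stem of $p'$, then $\nu^{p'}_\beta\restriction d^p=\nu^p_\beta$.

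For $z=(d,X)\in T$, genericity gives $p\in G$ with $d\subseteq d^p$. Put
$$S_z=\{\beta\in C:\beta\text{ is above the stem of }p\text{ and }\nu^p_\beta\restriction d\in X\}.$$
Modulo bounded sets, $S_z$ does not depend on $p$. In $V[G]$, define
$$U=\{S\subseteq\kappa:S_z\subseteq^*S\text{ for some }z\in T\}.$$

**Lemma 5.1.** $U$ is a proper filter containing all final segments of $\kappa$.

*Proof.* Given two members of $T$, pull their sets back to the union of their domains and intersect them. This shows that the sets $S_z$ are downward directed under $\subseteq^*$.

It remains to show that each $S_z$ is unbounded. Let $z=(d,X)$. By (R), $X\in e_\xi(d)$ for some $\xi$. So any top block whose domain includes $d$ can be split by an object $\nu$ of arbitrarily large height with $\nu\restriction d\in X$. Now apply genericity. ∎

**Lemma 5.2.** In $V[G]$, $\kappa$ is measurable and $U$ is a normal measure on $\kappa$.

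*Proof.* We show that every regressive function on $\kappa$ is constant on a member of $U$. Let $\dot g$ name such a function, and let $r_0^\frown b$ be any condition. Apply Lemma 4.2 to $b$ and the sets $O_i$ of conditions deciding $\dot g(i)$, which are inductive by (I1). We obtain $b^*=(\kappa,f^*,A^*)$, with domain $d^*$.

For each $\nu\in A^*$, choose $r_\nu\le r_0^\frown(b^*{\downarrow}\nu)$ and $\gamma_\nu<\kappa_\nu$ such that
$$r_\nu^\frown(b^*{\uparrow}\nu)\Vdash\dot g(\kappa_\nu)=\gamma_\nu.\tag{7}$$
Recall that $A^*\in E(d^*)$. With $s=s_E(d^*)$, put
$$q=j_E(\nu\mapsto r_\nu)(s),\qquad\gamma=j_E(\nu\mapsto\gamma_\nu)(s)<\kappa .$$
By Lemma 3.1, $j_E(\langle\mathbb P_\beta:\beta\in I\rangle)_\kappa=\mathbb P$ and $j_E(b^*){\downarrow}s=b^*$. Also $j_E(r_0)=r_0$. Hence $q\in\mathbb P$ and $q\le r_0^\frown b^*$.

Shrink the top set of $q$ to obtain $q_1=r_1^\frown b_1$, where $b_1=(\kappa,f_1,A_1)$ is tidy, with domain $d_1$. For some possibly empty $\vec\mu$, we have $b_1\le^*b^*{\uparrow}\vec\mu$. Let $Y$ be the set of $\nu\in A_1$ such that:

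1. $r_1^\frown(b_1{\downarrow}\nu)\le r_{\nu\restriction d^*}$ and $\gamma_{\nu\restriction d^*}=\gamma$;
2. every member $\mu$ of $\vec\mu$ satisfies $\mu\prec\nu\restriction d^*$;
3. every $\mu\in A_1$ of height below $\kappa_\nu$ satisfies $\mu\prec\nu$.

Then $Y\in E(d_1)$. Indeed, at the seed $s_E(d_1)$, item 1 follows from $q_1\le q$ and the definition of $\gamma$. Items 2 and 3 hold there by Lemma 3.1(4), since $d_1\subseteq D^E$ and $A_1$ is thin.

Let $\nu\in Y$. By item 2 and (5), $b_1{\uparrow}\nu\le^*b^*{\uparrow}(\nu\restriction d^*)$. So item 1 and (7) give
$$r_1^\frown(b_1+\nu)\Vdash\dot g(\kappa_\nu)=\gamma .$$

Now suppose $q_1\in G$ and $\nu=\nu^{q_1}_\beta\in Y$. Then $r_1^\frown(b_1+\vec\nu)\in G$ for some sequence $\vec\nu$ containing $\nu$. By item 3 and Lemma 3.3(2), $r_1^\frown(b_1+\nu)\in G$. Hence $g(\beta)=\gamma$. Thus $q_1$ forces that $\dot g$ is constant on a final segment of $S_{(d_1,Y)}$. Such conditions $q_1$ are dense, so the assertion about regressive functions follows.

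Applying it to characteristic functions shows that $U$ is an ultrafilter. For completeness, let $X_i\in U$ for $i<\eta<\kappa$. Send $\beta>\eta$ to the least $i$ with $\beta\notin X_i$, or to $\eta$ if there is none. This function is constant on a member of $U$, and the constant must be $\eta$. So $\bigcap_{i<\eta}X_i\in U$.

Since $U$ contains all final segments, $\kappa$ is regular in $V[G]$, and $U$ is a normal measure on it. ∎

The next lemma is the purpose of the marks. For $x\in D_\kappa$ with $x\subseteq T$, put
$$Y_x=\{\nu\in\mathrm{Ob}_\kappa(\{x\}):x\in\operatorname{dom}\nu,\ t_\nu(x)=1\},\qquad z(x)=(\{x\},Y_x).$$

**Lemma 5.3.** We have $z(x)\in T$, and $S_{z(x)}\subseteq^*S_z$ for every $z\in x$.

*Proof.* Since $x\in D^E$ and $x\subseteq\mathrm{Th}(E)$, (1) gives $t_E(x)=1$. So $z(x)\in T$.

Let $z=(d,X)\in x$, and consider
$$A=\{\nu\in\mathrm{Ob}_\kappa(d\cup\{x\}):\ \nu\restriction\{x\}\in Y_x\ \Rightarrow\ \nu\restriction d\in X\}.$$
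Let $e$ be any extender at $\kappa$. If its seed satisfies the antecedent, then $x\in D^e$ and $t_e(x)=1$. By (1), $X\in e(d)$, so the seed satisfies the conclusion. Hence $A\in e(d\cup\{x\})$.

In particular, $A$ is large. By genericity, there is $p\in G$ with $d\cup\{x\}\subseteq d^p$ such that all objects in its top set restrict to members of $A$. Computing both sets from this $p$ gives $S_{z(x)}\subseteq S_z$. ∎

**Proof of Theorem C.** By Corollary 4.3 and Lemma 5.2, all cofinalities $\ge\kappa$ are preserved, $2^\kappa\le\chi$, and $U$ is a normal measure.

Let $\langle x_i:i<\lambda\rangle$ be as in (C). Since $\lambda$ is regular and each $z(x_i)$ belongs to $T$, we may pass to a cofinal subsequence so that $z(x_i)\in x_{i'}$ whenever $i<i'$. By Lemma 5.3,
$$\langle S_{z(x_i)}:i<\lambda\rangle$$
is a $\subseteq^*$-decreasing sequence of members of $U$. Every $z\in T$ lies in some $x_i$, and then $S_{z(x_i)}\subseteq^*S_z$. So the sequence generates $U$.

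It remains to show that $2^\kappa\ge\chi$. For $x\in D_\kappa$, choose $p\in G$ with $x\in d^p$, and put $g_x(\beta)=\pi_{\nu^p_\beta}(x)$ whenever this is defined. The domain of $g_x$ belongs to $U$, and its values lie in $(V_\kappa)^V$, which has size $\kappa$. If $x\ne y$, then $g_x$ and $g_y$ differ on a member of $U$, because each $\pi_\nu$ is injective. Hence $2^\kappa\ge|D_\kappa|=\chi$. ∎

## 6. Consistency strength

**Proof of Theorem B.** Apply Theorem C(b) with $\theta=\kappa^{+3}$, $\chi=\kappa^{++}$ and $\lambda=\kappa^+$.

For the last assertion, note that in case (b) both $E$ and $\langle x_i:i<\lambda\rangle$ belong to $H(\theta)\subseteq M$. By absoluteness, they satisfy Proposition 2.2 in $M$. So Sections 3–5 can be carried out in $M$. There the forcing has size less than the inaccessible cardinal $j(\kappa)$, so it forces that $V_{j(\kappa)}$ is a set model of ZFC and the conclusion. The hypothesis therefore proves the consistency of the conclusion. Since a $3$-strong cardinal yields an inner model of GCH with such a cardinal (see [10, 15]), GCH is not needed for this. ∎

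**Proof of Theorem A.** An $n$-strong cardinal yields an inner model of GCH with an $n$-strong cardinal [10, 15]. Theorem C(a), with $\theta=\kappa^{+n}$, then gives a model of statement 3. Statement 3 implies statement 2.

Now let $W$ be a $P_{\kappa^{+n}}$-point on $\kappa$. Then $W$ is $\kappa$-complete. Also $2^\kappa\ge\kappa^{+n}$, since no unbounded set is almost contained in every member of $W$. Let $i:V\to N$ be the ultrapower by $W$.

Suppose there is no inner model with an $n$-strong cardinal. Let $K$ be the core model, in the presentation with linear iterations [15, Chapter 8]. It satisfies GCH. We use the same two facts as the proof of [3, Theorem 3.2].

- The map $i\restriction K$ is the embedding of a normal iteration of $K$ with last model $K^N$ [13].
- The core model is maximal: a countably complete extender that coheres with its sequence, in the sense that it can be placed on an initial segment to form a premouse, is on its sequence. See [15, Chapter 8] and [14, §8].

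Let $F$ be the first extender of the iteration, and let $\eta$ be the strict supremum of its generators. We identify $F$ with the $(\kappa,\eta)$-extender derived from $i\restriction K$. It is countably complete, and it coheres with the sequence of $K^N$ without being on that sequence. By maximality in $N$, we have $F\notin N$. Also $\eta<\kappa^{+n}$, since otherwise coherence would make $\kappa$ an $n$-strong cardinal in $K$.

We obtain a contradiction by showing that $F\in N$. Let $\kappa=[\rho]_W$. For each $\beta<\kappa$, fix a bijection $v_\beta$ from $P(\beta)$ onto a cardinal, and put $v=i(\vec v)_\kappa\in N$. The domain of $v$ is $P(\kappa)$, so its range includes $\kappa^{+n}$. For $\gamma<\eta$, define $g_\gamma:\kappa\to\kappa$ by
$$g_\gamma(\zeta)=v_{\rho(\zeta)}\big(v^{-1}(\gamma)\cap\rho(\zeta)\big).$$
Then $[g_\gamma]_W=\gamma$, and the whole sequence $\langle g_\gamma:\gamma<\eta\rangle$ belongs to $N$.

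For $a\in[\eta]^{<\omega}$ and $X\in P([\kappa]^{|a|})\cap K=P([\kappa]^{|a|})\cap K^N$, put
$$Z_{a,X}=\{\zeta<\kappa:\{g_\gamma(\zeta):\gamma\in a\}\in X\}.$$
Then $X\in F_a$ if and only if $Z_{a,X}\in W$. There are at most $|\eta|\cdot\kappa^+<\kappa^{+n}$ such pairs $(a,X)$. So there is $B\in W$ that is almost contained in, or almost disjoint from, each $Z_{a,X}$. Thus
$$X\in F_a\iff B\subseteq^*Z_{a,X}.$$
Since $B\in N$, this defines $F$ in $N$, a contradiction. ∎

## 7. A constraint on measures with small bases

Theorem B uses $\kappa^{+3}$, although its conclusion mentions only $\kappa^{++}$. The following ZFC fact shows that a third successor must appear in any such model. It does not by itself give a lower bound on consistency strength.

**Proposition 7.1.** If a normal measure $W$ on $\kappa$ is generated by fewer than $2^\kappa$ sets, then $2^\alpha\ge\alpha^{+3}$ for $W$-almost all $\alpha$.

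*Proof.* Otherwise the ultrapower $N$ satisfies $2^\kappa\le\kappa^{++}$. No uniform ultrafilter on $\kappa$ is generated by $\kappa$ sets, and $P(\kappa)\subseteq N$. It follows that $2^\kappa=(2^\kappa)^N=\kappa^{++}$, and that $W$ has a base $\mathcal B$ of size $\kappa^+$. We may take $\mathcal B$ to be closed under final segments.

Give $P(\kappa)$ the topology whose basic open sets fix a bounded initial segment. In $N$ there are $2^\kappa$ closed sets. So Bernstein's diagonalization gives $c:P(\kappa)\to2$ in $N$ that is nonconstant on every closed set of size $(2^\kappa)^N$. Write $c=[\alpha\mapsto c_\alpha]_W$.

For $B\in\mathcal B$ and $\epsilon<2$, the set
$$\{x\subseteq\kappa:c_\alpha(x\cap\alpha)=\epsilon\text{ for all }\alpha\in B\}$$
is closed and belongs to $N$, and $c$ is constant on it. These $\kappa^+$ sets cover $P(\kappa)$. So one of them has size $\kappa^{++}$, a contradiction. ∎
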